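# The Second Law in Conserving Approximations for Interacting Quantum Open Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite region of interacting electrons that exchanges particles and heat with several reservoirs, as described by self-consistent nonequilibrium Green's functions. Conserving approximations have been expected to keep the entropy production positive. We prove that it is non-negative in the second Born, GW, T-matrix and electron-phonon self-consistent Born approximations. The result holds for any number of orbitals, any strength of the interactions and contacts, and all times after an uncorrelated initial state. For tight-binding leads, the production rate exceeds an explicit positive quadratic form in the currents. The proof represents each approximation as a limit of unitary dynamics. We also show that the conservation laws alone are not sufficient: in the fluctuation-exchange approximation, a steady current can flow against the bias at arbitrarily weak interaction.

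## I. Introduction

The irreversibility of a small quantum conductor is measured by the entropy it delivers to its reservoirs. For the exact dynamics, the sign of this entropy production follows from the positivity of a relative entropy between density matrices [1,2]. Calculations for interacting conductors, however, usually solve the Kadanoff–Baym equations with an approximate self-consistent self-energy [3,4]. A conserving approximation balances particle number and energy. It comes with no many-body density matrix, so the usual proof of the second law does not apply.

Ness [5] identified the entropy production rate in the generalised Gibbs form of the steady-state density matrix, and found numerically that it is positive for a non-interacting level. He expected this to survive in conserving approximations, once the entropy given to vibrations is counted, and left the question open. Positivity is a theorem for non-interacting conductors [6]. The known H-theorems for the Kadanoff–Baym equations [7–9] rely on a gradient expansion and a scalar distribution function, as does the related treatment of a driven level [10]. A second law is also known for certain expansions in the lead coupling [11], which form a different class of approximations. We know of no corresponding result for the interacting matrix equations solved in transport calculations.

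In the present paper we obtain three results.

1. The second Born, GW, T-matrix and self-consistent Born approximations (SCBA) have unique global solutions, which obey the Clausius inequality (16) at all times.
2. Their steady-state entropy production rate is non-negative. With tight-binding leads, it is strictly positive whenever a particle or energy current flows into a lead, by Eq. (18).
3. The expectation is false for conserving approximations in general. It fails for the fluctuation-exchange (FLEX) approximation [12] and for the complete third-order approximation.

The idea that ring and ladder sums are exact for a model made of many coupled copies is due to Kraichnan [13], who argued at the level of formal expansions. It also underlies the Sachdev–Ye model [14]. We use a deterministic network instead of random couplings and prove convergence at all times. The proof borrows the cavity construction [15] and the counting of excitations used in mean-field dynamics [16].

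Section II defines the approximations, and Section III constructs the network. Section IV derives the entropy inequalities and gives the FLEX example.

## II. Self-consistent nonequilibrium dynamics

### A. System and initial conditions

We set $\hbar=k_B=1$. The central region $C$ has finitely many orbitals, and its one-body Hamiltonian may depend continuously on time. At $t=0$ it is joined by hopping matrices $V_\alpha$ to finitely many non-interacting leads, with bounded one-particle Hamiltonians $h_\alpha$. The initial state is quasi-free, with one-body density matrix

$$
\varrho(0)=\varrho_C(0)\oplus\bigoplus_\alpha f_\alpha,\qquad f_\alpha=\big(1+e^{\beta_\alpha(h_\alpha-\mu_\alpha)}\big)^{-1},\qquad 0<\beta_\alpha<\infty .
$$

To treat all approximations together, we use Majorana operators with $\{\gamma_k,\gamma_l\}=\delta_{kl}$. The quadratic part of the Hamiltonian is $\frac i2\gamma^TA(t)\gamma$, with $A$ real and antisymmetric. The kernel $G_{kl}(t,t')=\langle\gamma_k(t)\gamma_l(t')\rangle$ contains both $G^>$ and $G^<$, and $G(t,t)$ determines $\varrho(t)$. The heat received by lead $\alpha$ is

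$$
Q_\alpha(t)=\operatorname{tr}\,(h_\alpha-\mu_\alpha)(\varrho_\alpha(t)-f_\alpha).
$$

### B. The approximations

The interaction is divided into finitely many *channels* $c$. We omit this label where possible. A channel has the form

$$
\tfrac12\sum_{ab}u_{ab}B_aB_b+\sum_{ap}g_{ap}B_aX_p\equiv\tfrac12\,O\cdot vO,\qquad O=(B,X,\dot X).
$$

The $B_a=\frac i2\gamma^Tb_a\gamma$ are Hermitian bilinears in $C$. The $X_p$ are coordinates of the channel's own phonon reservoir, if it has one, and $\dot X_p=i[H_{\rm ph},X_p]$. This reservoir is harmonic, with bounded frequencies, inverse temperature $\beta_c$ and finite $\langle X_p^2\rangle$. The matrix $v$ is real and symmetric and may depend continuously on time. Its $\dot X$ entries vanish.

The bare correlation function of $O$ is $P=P^{\rm el}\oplus P^{\rm ph}$. Here $P^{\rm ph}$ is the free thermal correlation function of $(X,\dot X)$, and

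$$
P^{\rm el}_{ab}(t,t')=\tfrac12\operatorname{tr}\big[b_a^T\,G(t,t')\,b_b\,G(t,t')^T\big].\tag{1}
$$

Real and imaginary parts of matrices are taken entrywise. The retarded bubble is $\Pi(t,t')=2\operatorname{Im}P(t,t')$ for $t'\le t$, and zero otherwise. Each channel carries a parameter $\theta\ge0$, and its dressed correlation function is

$$
\mathcal P=LPL^T,\qquad L=(1-\theta\,\Pi v)^{-1}.\tag{2}
$$

In Eq. (2), products include time integration and the transpose also exchanges the time arguments. The self-energy and the Dyson and Keldysh equations are

$$
\Sigma(t,t')=\sum_c\sum_{ab}\big[v(t)\mathcal P(t,t')v(t')\big]_{ab}\;b_a\,G(t,t')\,b_b^T,\tag{3}
$$

$$
\partial_tR(t,t')=A(t)R(t,t')-2\int_{t'}^t\operatorname{Re}\Sigma(t,\tau)\,R(\tau,t')\,d\tau,\qquad R(t',t')=1,\tag{4}
$$

$$
G(t,t')=R(t,0)G(0,0)R(t',0)^T+\int_0^t\!\!\int_0^{t'}R(t,\tau)\Sigma(\tau,\tau')R(t',\tau')^T\,d\tau'\,d\tau .\tag{5}
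$$

These are the Kadanoff–Baym equations [4] in real notation. The standard cases are as follows.

| Approximation | Form of the channel | $\theta$ |
|---|---|---|
| GW | $d^\dagger d$ bilinears, direct pairing | 1 |
| Particle-hole T-matrix | $d^\dagger d$ bilinears, exchange pairing | 1 |
| Particle-particle T-matrix | $dd$ and $d^\dagger d^\dagger$ bilinears, antisymmetrised interaction | 1 |
| Second Born, with exchange | as in the preceding row | 0 |
| SCBA, equilibrium phonons | $u=0$ | 0 |
| SCBA, self-consistent phonons | $u=0$ | 1 |

The Hartree–Fock and tadpole terms are included in the central block of $A(t)$. We allow any such term that depends on $G$ at times up to $t$ and is Lipschitz in the supremum norm.

The heat current into a phonon reservoir is

$$
\dot Q_c(t)=-\theta^{-1}\sum_{ap}g_{ap}\operatorname{Re}\mathcal P_{\dot X_pB_a}(t,t),\qquad Q_c(0)=0 .\tag{6}
$$

For $\theta=1$ this is the usual connected average of $-\dot X\cdot g^TB$. The block of $\mathcal P$ involved is $O(\theta)$, so Eq. (6) extends continuously to $\theta=0$, where it gives the SCBA power. It omits the energy of the mean displacement of the oscillators. That energy is non-negative and would only strengthen our inequalities.

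### C. Stability of the equations

Fix a time interval $[0,T]$, and first regard $A(t)$ as given. Write Eqs. (1)–(5) as $G=\mathcal F(G)$, and let $\|\cdot\|_t$ be the supremum norm on $[0,t]^2$. The Volterra series for $L$ and $R$ always converge. On bounded sets, $\Sigma$ is Lipschitz in $G$ for the norm $\|\cdot\|_t$, and it enters Eqs. (4) and (5) only under a time integral. Hence

$$
\|\mathcal F(G)-\mathcal F(G')\|_t\le K\int_0^t\|G-G'\|_\tau\,d\tau .\tag{7}
$$

By Gronwall's lemma there is at most one solution. Moreover, any bounded sequence with $G_m-\mathcal F(G_m)\to0$ converges uniformly to a solution.

Since $\Sigma$ has no entries in the leads,

$$
\varrho_\alpha(t)-f_\alpha=-i\int_0^te^{-ih_\alpha(t-\tau)}\big[V_\alpha\varrho_{C\alpha}(\tau)-\varrho_{\alpha C}(\tau)V_\alpha^\dagger\big]e^{ih_\alpha(t-\tau)}\,d\tau .\tag{8}
$$

This operator is trace class, and $\dot Q_\alpha$ is the Meir–Wingreen heat current [17].

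It is enough to construct solutions with $|G_{kl}|\le1$ for given $A$, positive $\theta$, finitely many phonon modes and finite leads. The other cases follow in three steps.

*Phonons and $\theta=0$.* The map $\mathcal F$ and Eq. (6) are continuous in $\theta$ and $P^{\rm ph}$, uniformly on bounded sets. We may therefore let $\theta\to0$ and approximate the phonon spectral measure by point masses.

*Infinite leads.* Compress $h_\alpha$ to increasing finite-dimensional subspaces that contain the range of $V_\alpha$ and exhaust the lead. Then $h_\alpha$ and $f_\alpha$ converge strongly, and the embedding self-energies converge uniformly on $[0,T]^2$. By Eq. (7), so does the central block of $G$. The other blocks then converge weakly, and $Q_\alpha$ converges by Eq. (8).

*Self-consistent $A$.* Solutions for two given functions $A,A'$ obey $\|G-G'\|_t\le K\int_0^t\|A-A'\|_\tau\,d\tau$. Picard iteration thus gives a unique self-consistent $A$, which can afterwards be regarded as given.

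## III. A density matrix for the approximations

### A. A network of copies

Let $m$ be a large even integer. For each channel take $d_c=\lceil m/\theta_c^2\rceil$ cyclic groups of order $m$, and let $F$ be the free product of all of them.

Each element $x\in F$ is a *site*. It carries its own copy $\gamma^x$ of the central region and the leads. Each left coset of a cyclic factor is a *hub* of the corresponding channel. A hub contains $m$ sites, which we group into $m/2$ pairs $\{x,x\iota\}$, where $\iota$ is the element of order two in that factor. Sites and hubs form a tree, and each site belongs to $d_c$ hubs of channel $c$.

To each hub we also attach $m$ *spectators*. A spectator is a copy of the phonon reservoir in which each mode $a_k$ is replaced by $\sqrt{\coth(\beta_c\omega_k/2)}\,\sigma_k^-$, with energy $E=\sum_k\omega_k\sigma_k^+\sigma_k^-$. It is finite-dimensional, and in its Gibbs state its correlation function is exactly $P^{\rm ph}$.

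The pairs and spectators of a hub are its *branches* $e$. We set $O^e=(i\gamma^{xT}b_a\gamma^y,0,0)$ for a pair $\{x,y\}$, and $O^e=(0,X^e,\dot X^e)$ for a spectator. The Hamiltonian of the network is

$$
\mathsf H(t)=\sum_x\tfrac i2\gamma^{xT}A(t)\gamma^x+\sum_{\rm spectators}E^e+\sum_{\rm hubs}\frac{\theta_c}{m}\sum_{e<e'}O^e\cdot v\,O^{e'}.\tag{9}
$$

The initial state is the product of the given quasi-free state on each site and the Gibbs state on each spectator.

For fixed $m$, the interactions are bounded and of finite range, on a graph of bounded degree. The Lieb–Robinson bound [18] then defines the dynamics on the infinite tree. It also shows that terms at distance $\ell$ change local averages on $[0,T]$ by an amount that vanishes as $\ell\to\infty$.

Let $G_m$ be the Green's function of a site. Let $G_m^c$ be that of a site from which one hub of channel $c$ has been detached. Below, constants $K$ and error terms are uniform in $m$ and in all times in $[0,T]$.

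### B. The field of a hub

Switch off the interaction of one hub. Because the network is a tree, its branches then evolve independently. The operators $O^e(t)$ are uniformly bounded and commute for different $e$. They have zero mean, since each subtree conserves its own fermion parity.

Each pair has correlation function $2P^{\rm el}[G_m^c]$, so the field $\xi(t)=m^{-1/2}\sum_eO^e(t)$ has correlation function $P[G^c_m]$. In the interaction picture, the hub term is

$$
H(t)=\frac\theta2\,\xi\cdot v\xi-\frac{\theta}{2m}\sum_eO^e\cdot vO^e .
$$

Let $U(t)$ be its propagator, and put $\phi(t)=U(t)^\dagger\xi(t)U(t)$. Represent the state by a product vector $\Omega=\bigotimes_e\Omega_e$. We show that

$$
\|\phi_{a_1}(t_1)\cdots\phi_{a_k}(t_k)\Omega\|\le K_k,\tag{10}
$$

$$
\langle\phi(t)\phi(t')^T\rangle=\mathcal P[G_m^c](t,t')+O(m^{-1/2}).\tag{11}
$$

The same proof applies when one pair is deleted from the hub.

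Put $q_e=1-|\Omega_e\rangle\langle\Omega_e|$ and $\mathcal N=\sum_eq_e$. For uniformly bounded branch operators $Y^e$ of zero mean,

$$
\Big\|m^{-1/2}\sum_eY^e\psi\Big\|\le K\big\|(\mathcal N+1)^{1/2}\psi\big\|.\tag{12}
$$

To see this, write $Y^e=Y^eq_e+q_eY^e(1-q_e)$. The first terms are controlled by $\sum_e\|q_e\psi\|\le\sqrt{2m}\,\|\mathcal N^{1/2}\psi\|$. The sum of the second terms is the adjoint of an operator of the first type that lowers $\mathcal N$ by one. This gives Eq. (12).

It follows that $H$ changes $\mathcal N$ by at most two, and that $\|H\psi\|\le K\|(\mathcal N+1)\psi\|$. Therefore

$$
\big|\langle\psi,[H,(\mathcal N+1)^k]\psi\rangle\big|\le K_k\langle\psi,(\mathcal N+1)^k\psi\rangle .
$$

By Gronwall's lemma, $U$ and $U^\dagger$ are uniformly bounded in each norm $\|(\mathcal N+1)^{k/2}\cdot\|$. Each factor $\xi$ costs one power of $(\mathcal N+1)^{1/2}$, which proves Eq. (10).

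Next, we have

$$
\phi(t)=\xi(t)+\int_0^tU(\tau)^\dagger\,i[H(\tau),\xi(t)]\,U(\tau)\,d\tau .
$$

With $Z^e_{ab}=i[O_b^e(\tau),O_a^e(t)]$, the commutator is

$$
i[H(\tau),\xi(t)]=\theta\Big(\frac1m\sum_eZ^e\Big)v\,\xi(\tau)-\theta m^{-3/2}\sum_eZ^evO^e(\tau).
$$

The last term has norm $O(m^{-1/2})$. The bracket has mean $\Pi(t,\tau)+O(m^{-1})$. By Eq. (12), its fluctuation applied to $\xi(\tau)U(\tau)\Omega$ is $O(m^{-1/2})$. Hence

$$
\phi\,\Omega=\xi\,\Omega+\theta\,\Pi v\,\phi\,\Omega+O(m^{-1/2}).
$$

Solving this Volterra equation gives $\phi\,\Omega=L\xi\,\Omega+O(m^{-1/2})$. Since $L$ is real, taking scalar products gives Eq. (11).

### C. The Green's function of a site

Now switch off all couplings of one site $x$, and work in the corresponding interaction picture. The Hamiltonian of the site is

$$
\tfrac i2\gamma^TA\gamma+i\gamma^T\eta(t),\qquad \eta=m^{-1/2}\sum_e\chi^e,\qquad \chi^e(t)=\theta_c\sum_a\big(v\phi^e(t)\big)_a\,b_a\gamma^{y}(t).
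$$

The sum runs over the $O(m)$ pairs $e=\{x,y\}$. The field $\phi^e$ belongs to the hub of $e$ with that pair deleted.

The $\chi^e$ are odd operators of independent subsystems, with $\|\chi^e\|\le K\sqrt m$. By Eq. (10), any fixed number of them applied to the state vector $\Omega$ gives a uniformly bounded vector. By Eq. (11) and $d_c\theta_c^2/m\to1$,

$$
\langle\eta(t)\eta(t')^T\rangle=\sum_c\Sigma^c[G_m^c](t,t')+O(m^{-1/2}),\tag{13}
$$

where $\Sigma^c$ is the contribution of channel $c$ to Eq. (3).

Let $U$ now be the propagator of the site Hamiltonian, and put $\gamma(t)=U(t)^\dagger\gamma U(t)$. The anticommutation relations give the exact equation

$$
\dot\gamma(t)=A\gamma(t)+\eta(t)-\int_0^tU(\tau)^\dagger\Lambda(t,\tau)\,\gamma\,U(\tau)\,d\tau,\qquad \Lambda_{kl}(t,\tau)=\frac1m\sum_e\{\chi_k^e(t),\chi_l^e(\tau)\}.\tag{14}
$$

The mean of $\Lambda$ is $2\operatorname{Re}\langle\eta\eta^T\rangle$. We show that $\Lambda$ may be replaced by its mean when Eq. (14) acts on $\Omega$.

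Let $Y^e$ be one of the anticommutators in Eq. (14), minus its mean. It is even, and $\|Y^e\|\le Km$. Fix $e$ and $e'$, and let $U_0$ be the propagator with these two couplings removed. Expand $U$ around $U_0$ to second order, keeping the full propagator on the left of the third-order remainder.

The operators $\chi^e$ and $\chi^{e'}$ commute with $U_0$ and anticommute with $\gamma$, so they can be moved to act directly on $\Omega$. In the terms of order $k=0,1,2$, the same is true of $Y^e$. These terms therefore contribute $O(m^{-k/2})$ to $Y^eU\Omega$. The remainder contributes at most $K\|Y^e\|m^{-3/2}$. Thus

$$
\|Y^eU\Omega\|\le K,\qquad \|Y^e(U-U_0)\Omega\|\le Km^{-1/2},
$$

and likewise for $e'$. For $e\neq e'$, independence gives $\langle Y^eU_0\Omega,Y^{e'}U_0\Omega\rangle=0$. Summing over $e$ and $e'$, we obtain

$$
\Big\|\frac1m\sum_eY^eU\Omega\Big\|^2\le Km^{-1/2}.
$$

Since $\gamma$ is bounded and commutes with $\Lambda$, the replacement is justified. Equation (14) becomes a linear Volterra equation, with solution

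$$
\gamma(t)\Omega=R(t,0)\gamma\,\Omega+\int_0^tR(t,\tau)\eta(\tau)\Omega\,d\tau+O(m^{-1/4}).
$$

Here $R$ solves Eq. (4) with the self-energy (13). The vectors $\gamma\Omega$ and $\eta\Omega$ are orthogonal by parity, so scalar products give Eq. (5), up to $O(m^{-1/4})$.

Detaching one hub changes Eq. (13) only by $O(1/m)$. The same formula therefore holds for $G_m$ and for every $G_m^c$, so $G_m^c-G_m\to0$ and $G_m-\mathcal F(G_m)\to0$. By Section II C, **$G_m$ converges to the unique solution of Eqs. (1)–(5)**. In particular, this solution exists for all times and satisfies $0\le\varrho(t)\le1$.

Finally, the spectators of a hub gain energy at the rate $-\theta\langle\phi_{\dot X}\cdot g^T\phi_B\rangle$. There are $d_c/m\to\theta_c^{-2}$ hubs of channel $c$ per site. By Eq. (11), the spectator energy gained per site converges to $Q_c(t)$.

## IV. Entropy production

### A. The Gibbs–von Neumann entropy

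A free product of finite groups is residually finite [19]: every finite set of non-trivial elements survives in some finite quotient. For fixed $m$, we can therefore define Eq. (9) on finite quotients of $F$ that agree with the tree out to arbitrarily large distances. Their local averages converge to those on the tree, by the Lieb–Robinson bound.

Each finite network has a density matrix that evolves unitarily, so its entropy is constant. By subadditivity, this entropy is at most the sum of the entropies of the sites and spectators, with equality at $t=0$. The entropy of a spectator grows by at most $\beta_c$ times its energy gain. The entropy of a site is at most that of the quasi-free state with the same one-body density matrix,

$$
S(\varrho)=-\operatorname{tr}\big[\varrho\ln\varrho+(1-\varrho)\ln(1-\varrho)\big],
$$

again with equality at $t=0$.

We divide by the number of sites, pass to the tree, and then let $m\to\infty$. For finite leads this gives

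$$
S(\varrho(t))-S(\varrho(0))+\sum_c\beta_cQ_c(t)\ \ge\ 0 .\tag{15}
$$

To separate the leads, we use $S(\varrho)\le S(\varrho_C)+\sum_\alpha S(\varrho_\alpha)$. The function $y\ln y+(1-y)\ln(1-y)-2y^2$ is convex on $[0,1]$. Klein's trace inequality for this function gives

$$
S(\varrho_\alpha)-S(f_\alpha)\le\beta_\alpha Q_\alpha-2\operatorname{tr}(\varrho_\alpha-f_\alpha)^2 .
$$

Combining these bounds yields our main result:

$$
\boxed{\;S(\varrho_C(t))-S(\varrho_C(0))+\sum_\alpha\beta_\alpha Q_\alpha(t)+\sum_c\beta_cQ_c(t)\ \ge\ 2\sum_\alpha\operatorname{tr}\big(\varrho_\alpha(t)-f_\alpha\big)^2 .\;}\tag{16}
$$

The left side converges under the limits of Section II C, and the right side is weakly lower semicontinuous. Equation (16) therefore holds for infinite leads, continuous phonon spectra and $\theta=0$. It covers every approximation in the table, and every sum of such channels, at any coupling.

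### B. Entropy production rate

The entropy $S(\varrho_C)$ is bounded. Hence, whether or not a steady state is reached,

$$
\liminf_{t\to\infty}\frac1t\Big[\sum_\alpha\beta_\alpha Q_\alpha(t)+\sum_c\beta_cQ_c(t)\Big]\ge0 .
$$

Suppose that the currents have long-time averages. Write $J_{N,\alpha}$ and $J_{E,\alpha}$ for the particle and energy currents into lead $\alpha$, and $J_c$ for the phonon heat currents. Then

$$
\dot S\equiv\sum_\alpha\beta_\alpha(J_{E,\alpha}-\mu_\alpha J_{N,\alpha})+\sum_c\beta_cJ_c\ \ge\ 0 .\tag{17}
$$

For two leads, no phonons and no driving, $\dot S$ is the production rate of Ref. [5].

We can say more for the leads used in that work. Let each lead be a semi-infinite chain with site energy $\varepsilon_\alpha$ and hopping $t_\alpha>0$, attached through its first site. Fix one lead, and put $\delta=\varrho_\alpha(t)-f_\alpha$. Let $\mathsf P$ project on its first $\ell=\lceil2t_\alpha(1+\epsilon)t\rceil$ sites, with $\epsilon>0$.

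With $\hat x$ the position along the chain,

$$
\|e^{\kappa\hat x}e^{-ih_\alpha\tau}e^{-\kappa\hat x}\|\le e^{2t_\alpha\tau\sinh\kappa}.
$$

For small $\kappa$, this shows that the part of $e^{-ih_\alpha\tau}V_\alpha$ beyond site $\ell-1$ is exponentially small in $t$, for all $\tau\le t$. Equation (8) then gives

$$
\operatorname{tr}\mathsf P\delta=J_{N,\alpha}\,t+o(t),\qquad \operatorname{tr}\mathsf P(h_\alpha-\varepsilon_\alpha)\mathsf P\,\delta=(J_{E,\alpha}-\varepsilon_\alpha J_{N,\alpha})\,t+o(t).
$$

The operators $\mathsf P$ and $\mathsf P(h_\alpha-\varepsilon_\alpha)\mathsf P$ are orthogonal in the Hilbert–Schmidt product. Their squared norms are $\ell$ and $2t_\alpha^2(\ell-1)$. We bound $\operatorname{tr}\delta^2$ from below by Bessel's inequality and insert the result in Eq. (16). Letting $t\to\infty$ and then $\epsilon\to0$, we find

$$
\dot S\ \ge\ \sum_\alpha\frac1{t_\alpha}\left[J_{N,\alpha}^2+\frac{(J_{E,\alpha}-\varepsilon_\alpha J_{N,\alpha})^2}{2t_\alpha^2}\right].\tag{18}
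$$

No parameter of the central region appears in this bound.

### C. An example: failure of the second law in FLEX

The FLEX self-energy is $\Sigma^{pp}+\Sigma^{ph}-2\Sigma^{\rm 2B}$, in addition to Hartree–Fock. The first two terms are the particle-particle and particle-hole channels built with the antisymmetrised interaction. The last removes the multiple counting of second Born. FLEX is conserving [12], but the minus sign places it outside Eq. (3).

**The model.** Take eight orbitals with no hopping between them. Orbital $i$ is the end site of its own uniform semi-infinite chain, with unit hopping and site energy $\varepsilon_i$:

$$
\varepsilon_1=\dots=\varepsilon_4=0,\qquad \varepsilon_5=\varepsilon_6=\varepsilon_8=5,\qquad\varepsilon_7=-5 .
$$

Chain 4 is reservoir $R$, with chemical potential $\mu>0$. The other chains form reservoir $L$, with chemical potential zero. Both have inverse temperature $\beta$, and $\varrho_C(0)$ is diagonal. The interaction is

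$$
H_{\rm int}=\lambda^2M_0+\lambda\,(M_1+zM_2+M_3+z'M_4)+{\rm h.c.},
$$

where $\lambda,z,z'$ are real and

$$
M_0=d_1^\dagger d_2^\dagger d_3d_4,\quad M_1=d_1^\dagger d_2^\dagger d_5d_6,\quad M_2=d_6^\dagger d_5^\dagger d_3d_4,\quad M_3=d_1^\dagger d_3d_7^\dagger d_8,\quad M_4=d_8^\dagger d_7d_2^\dagger d_4 .
$$

Give each orbital and its chain a charge $q_i$. The total charge is conserved if

$$
q_1+q_2=q_3+q_4=q_5+q_6,\qquad q_1-q_3=q_8-q_7,
$$

and we choose the $q_i$ otherwise generic. Taking integer combinations of these relations shows that the only relations with at most four terms are those of the five vertices. In particular the $q_i$ are distinct. Hence $G$ is diagonal, and the Hartree–Fock term vanishes.

**The steady state.** Consider kernels with finite norm $\sup|k(t,t')|(1+|t-t'|)^{3/2}$, for which $k(t+\tau,t)$ has a limit as $t\to\infty$. They form a Banach space. It is closed under pointwise products and time convolutions, and both operations commute with the limit by dominated convergence.

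The Green's functions $g$ at $\lambda=0$ belong to this space, because the bands have square-root edges. The Dyson equations can be written as

$$
G^r=g^r+g^r\Sigma^rG^r,\qquad G^\lessgtr=(1+G^r\Sigma^r)\,g^\lessgtr(1+\Sigma^aG^a)+G^r\Sigma^\lessgtr G^a .
$$

For small $\lambda$, the FLEX self-energy is analytic in $(G,\lambda)$ on this space and is $O(\lambda^2)$. By the contraction principle, the solution is analytic in $\lambda$, equals $g+O(\lambda^2)$, and converges to a steady state.

**The current.** In the steady state, put $n_i=-iG_i^<(\omega)$ and $p_i=iG_i^>(\omega)$. At $\lambda=0$ they equal $a_if_i$ and $a_i(1-f_i)$, where $a_i=\sqrt{4-(\omega-\varepsilon_i)^2}$ on the band and zero elsewhere.

The particle current $I$ out of $R$ equals the net rate at which the interaction empties orbital 4. In each channel the bubble is diagonal in pairs of orbitals, and the resummed amplitude $\mathcal T=v(1-\Pi v)^{-1}$ connects pairs of equal charge. Terms that connect a pair to itself cancel in $I$. The other terms correspond to $M_0$, $M_2$ and $M_4$. If $M_j$ annihilates orbitals $a,4$ and creates $b,b'$, then

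$$
I=\sum_{j=0,2,4}\int d\varpi\;w_j\,\big(n_an_4p_bp_{b'}-p_ap_4n_bn_{b'}\big),\qquad w_j=\sum_{3\ \rm pairings}|\mathcal T|^2-2|v_j|^2 .\tag{19}
$$

Here $v_j$ is the coefficient of $M_j$, and $d\varpi=2\pi\delta(\omega_a+\omega_4-\omega_b-\omega_{b'})\prod d\omega/2\pi$.

For $j=2,4$ we have $w_j=O(\lambda^2)$. The bracket vanishes at $\lambda=0$, because $\omega_5+\omega_6\ge6$ and $\omega_8-\omega_7\ge6$, while orbitals 2, 3 and 4 can supply at most 4. Thus $I=\lambda^4I_4+O(\lambda^5)$.

For $j=0$, one pairing passes through the pair $(5,6)$ and another through $(7,8)$. The third has no correction at this order. Therefore

$$
w_0=\lambda^4\Big[\,|1+z\,\zeta(\omega_3+\omega_4)|^2+|1+z'\zeta'(\omega_4-\omega_2)|^2-1\Big]+O(\lambda^5),\tag{20}
$$

where $\zeta$ and $\zeta'$ are the two retarded bubbles, up to sign. As $\beta\to\infty$, each converges uniformly on $|\nu|\le4$ to

$$
\pm\int\frac{d\omega\,d\omega'}{(2\pi)^2}\,\frac{a_5(\omega)a_6(\omega')}{\nu-\omega-\omega'} .
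$$

This function is real, continuous and non-zero. We choose $z$ and $z'$ so that $z\zeta(0)=z'\zeta'(0)=-1$ in this limit.

**The sign.** We evaluate $I_4$ as $\beta\to\infty$, with $0<\mu<1/2$. At zeroth order in $\lambda$, every $n_i$ is then supported in $\omega\le\mu$ and every $p_i$ in $\omega\ge0$.

In the terms $j=2,4$, exactly one of the four factors is taken at order $\lambda^2$. The Keldysh equation bounds these corrections by

$$
|n_i^{(2)}|\le K\big(n_i^{(0)}+|\Sigma_i^{<(2)}|\big),\qquad |p_i^{(2)}|\le K\big(p_i^{(0)}+|\Sigma_i^{>(2)}|\big).
$$

The constant is uniform in $\beta$, because $|g^r(\omega)|\le1$ and $\Sigma^{(2)}(t)$ is a sum of products of three uniformly bounded and square-integrable functions. The right sides are bounded and supported in a fixed compact set. They tend to zero for $\omega>2\mu$ and for $\omega<-\mu$, respectively.

Energy conservation then confines all four frequencies to $[-4\mu,5\mu]$. But at least one of the orbitals 5–8 enters at zeroth order, with $|\omega|\ge3$. By dominated convergence, the terms $j=2,4$ of $I_4$ tend to zero.

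In the term $j=0$, the reverse process vanishes in the limit. The forward process has positive weight, and all its frequencies lie in $[-\mu,\mu]$. For small $\mu$, the square bracket in Eq. (20) is close to $-1$ there. Hence $I_4<0$ for small $\mu$ and all sufficiently large finite $\beta$.

Fix such $\mu$ and $\beta$. The two energy currents cancel because FLEX is conserving. For all sufficiently small $\lambda\ne0$ we therefore have

$$
\dot S=\beta\mu I<0 .\tag{21}
$$

Electrons flow steadily from the lower to the higher chemical potential, with both reservoirs at the same temperature.

The complete third-order skeleton approximation is FLEX truncated at third order in the interaction, and the same argument applies to it. The square bracket in Eq. (20) becomes $1+2\operatorname{Re}(z\zeta+z'\zeta')$, which is close to $-3$.

## V. Discussion and conclusion

We have extended the positivity of the entropy production from the non-interacting level of Ref. [5] to interacting multi-orbital conductors in the standard single-channel approximations. No gradient expansion, quasiparticle picture or time-reversal symmetry is needed. These approximations obey the second law because each is a limit of unitary dynamics with a true density matrix.

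The conservation laws do not supply this structure. Other defects of FLEX are known [20], and vertex corrections can spoil the sign of scattering rates and spectral functions [7,21]. Section IV C shows that the consequence can be a steady violation of the second law at arbitrarily weak interaction. With the amplitudes chosen there, the exact lowest-order rate $|1+z\zeta+z'\zeta'|^2$ is close to $+1$. FLEX drops the interference between the two channels and obtains $-1$.

Equation (16) compares time $t$ with the uncorrelated initial state, and does not assert monotonicity at intermediate times. It covers every steady state reached from such a state, including by gradual switching or temporary driving. It says nothing about solutions of the stationary equations that cannot be reached in this way. We also leave open whether conservation together with positive spectral functions is enough to imply the second law.
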